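\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mack}{Mack}
\DeclareMathOperator{\rk}{rk}
\title{Two-term splendid complexes and blocks of $p$-local Mackey algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
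Each $p$-block of a finite group determines a block of its $p$-local Mackey
algebra. Rognerud proved that the analogue of Brou\'e's conjecture holds for
these algebras when the block is the principal block of a $p$-nilpotent group,
or has defect $1$. We deduce both cases from one elementary observation: a
splendid complex with at most two terms lifts from permutation bimodules to
spans of bisets, and the lift is again invertible. The Mackey algebra never has
to be described as a Brauer tree algebra or as a Green order.
\end{abstract}
\par\noindent
{\it\footnotesize A.M.S. subject classification: 20C05, 20C20, 18G80.}

\section{Introduction and preliminaries.}
\subsection{Introduction.}
Fix a large enough $p$-modular system $(K,\cO,k)$ and write $R$ for either $\cO$
or $k$. To a block $b$ of a finite group $G$, Th\'evenaz and Webb \cite{tw}
attach a block $b^{\mu}$ of the $p$-local Mackey algebra $\mu_R^1(G)$. We put
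$\mu_R^1(b)=\mu_R^1(G)b^{\mu}$. Let $D$ be a defect group of $b$, and let $b'$ be
the Brauer correspondent of $b$ in $N_G(D)$. The following counterpart of
Brou\'e's conjecture is recorded in \cite{rognerud}.

\begin{question}[Bouc]\label{q}
When $D$ is abelian, are $\mu_{\cO}^1(b)$ and $\mu_{\cO}^1(b')$ derived
equivalent?
\end{question}

The purpose of this paper is to give a short proof of the main theorem of
\cite{rognerud}, for both rings $\cO$ and $k$ at once.

\begin{theo}[Rognerud]\label{main}\leavevmode
\begin{enumerate}
\item If $G$ is $p$-nilpotent and $b$ is its principal block, then $\mu_R^1(b)$,
$\mu_R^1(b')$ and $\mu_R(D)$ are Morita equivalent, whether or not $D$ is abelian.
\item If $|D|\leqslant p$, or equivalently if $\mu_R^1(b)$ is symmetric, then
$D^b(\mu_R^1(b))\cong D^b(\mu_R^1(b'))$.
\end{enumerate}
\end{theo}

In \cite{rognerud} the two parts have separate proofs, and the second rests on a
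good deal of structure theory. It uses the Brauer tree of the Mackey algebra
(Theorem 20.10 of \cite{tw}, extended to all blocks of defect $1$ in
\cite{these}), the identification of $\mu_{\cO}^1(b)$ with a Green order, the
computation of the orders at the vertices \cite{these}, and the derived
equivalences between Green orders of \cite{kz}. None of this is needed here. We
show instead (Theorem \ref{lift}) that
\begin{center}
\emph{any splendid equivalence with at most two terms lifts to the $p$-local
Mackey algebras.}
\end{center}
The reason is simple. Linearization, from spans of $G$-sets to permutation
modules, is full, and it detects split morphisms when the stabilizers are
$p$-groups. A two-term complex is a single morphism, so it lifts by fullness.
Its invertibility comes down to the splitting of certain morphisms, so the lift
is invertible too.

Part 1 of Theorem \ref{main} is then immediate. For Part 2 we lift Rouquier's
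complex \cite{rouquier95,rouquier98}. We include its construction, starting from
the theorems of Brauer and Green on \emph{group} algebras.

Several ingredients have appeared before. The composition of spans of bisets and
its linearization are studied by Balmer and Dell'Ambrogio \cite{bd}, and the
action of bisets on Mackey functors goes back to Bouc \cite{bouc_green}. For
cohomological Mackey algebras, where no lifting is required, the counterpart of
Theorem \ref{lift} holds for complexes of any length
\cite{equiv_coho,linck_coho}. The closest idea to ours is that of Feng, Treumann
and Yuan \cite{fty}, who lift Rouquier's equivalence to group algebras with ring
spectrum coefficients.

Section 2 sets up spans and bisets. Section 3 contains the lemma on split
morphisms and describes the projective modules of a block. The equivalences are
constructed in Section 4.

\paragraph{Notation:} Groups and $G$-sets are finite, and modules over group
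algebras are finitely generated. ``Large enough'' means that $K$ contains a root
of unity whose order is the exponent of each group considered. The maximal ideal
of $\cO$ is $\mathfrak{p}$, a bar denotes reduction modulo $\mathfrak{p}$, and
$X^*$ is the $R$-dual of $X$. A \emph{$p$-permutation} module is a direct summand
of a permutation module. We view $(G,H)$-bisets as $(G\times H)$-sets, and
likewise for bimodules. The sign $\simeq$ stands for homotopy equivalence, and
$K^b$ for the bounded homotopy category.

\section{Basic results on spans and bisets.}
A \emph{span} from a $G$-set $U$ to a $G$-set $V$ is a $G$-set $Z$ over
$V\times U$. Its fibre over $(v,u)$ is written $Z_{v,u}$. Let $RB(V\times U)$ be
the free $R$-module on the isomorphism classes of transitive spans, in which an
arbitrary span stands for the sum of its orbits. With composition given by
pullback, these are the morphisms of an $R$-linear additive category.

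\begin{de}
We denote by $\cB(G)$ the idempotent completion of this category. Its objects are
the pairs $(U,e)$, where $U$ is a $G$-set and $e\in RB(U\times U)$ is an
idempotent. The pairs for which all stabilizers of $U$ are $p$-groups form a full
subcategory $\cP(G)$.
\end{de}

The category $\Mack_R(G)$ of Mackey functors is the category of $R$-linear
contravariant functors from $\cB(G)$ to $R$-modules (\cite{lindner}, or Section 2
of \cite{tw}).

For a subgroup $Q\leqslant G$ and a span $Z$ from $U$ to $V$, consider the matrix
\[
\Pi_Q(Z)=\big(\,|(Z_{v,u})^Q|\,\big)_{v\in V^Q,\ u\in U^Q},
\]
and extend this definition linearly. Fixed points commute with pullbacks, so
$\Pi_Q$ turns composition into the product of matrices. For $Q=1$ we obtain the
\emph{linearization} functor
\[
\Pi:\cB(G)\to RG\hbox{-mod},\qquad (U,e)\mapsto \Pi_1(e)RU .
\]
\emph{The functor $\Pi$ is full.} Indeed, a $G$-invariant matrix is a linear
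combination of characteristic functions of orbits $Z\subseteq V\times U$, and the
characteristic function of $Z$ is $\Pi(Z)$.

Let $\cB(G,H)\subseteq\cB(G\times H)$ and $\cP(G,H)\subseteq\cP(G\times H)$ be the
full subcategories of pairs $(U,e)$ such that $H$ acts freely on $U$. Thus
$\cP(G,1)=\cP(G)$, and the biset $G$ lies in $\cB(G,G)$.

\begin{lemma}\label{compose}
The product $U\times_H V$ of bisets extends to an $R$-bilinear functor
\[
\odot:\cB(G,H)\times\cB(H,J)\to\cB(G,J),
\]
which maps $\cP(G,H)\times\cP(H,J)$ to $\cP(G,J)$. There are natural isomorphisms
\[
(U\odot V)\odot W\cong U\odot(V\odot W),\qquad G\odot U\cong U,\qquad
\Pi(U\odot V)\cong\Pi(U)\otimes_{RH}\Pi(V).
\]
\end{lemma}
\begin{proof}
On spans, put $Z\odot Z'=Z\times_H Z'$. This is additive in each variable. Given
maps of bisets $Z\to U$ and $Z'\to V$, the fibre of
$Z\times_HZ'\to U\times_HV$ over $[u,v]$ is $Z_u\times Z'_v$, because $H$ acts
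freely on $U$. It follows that $\times_H$ preserves pullbacks, so that $\odot$ is
a functor. It also follows that the isomorphism
$R[U\times_HV]\cong RU\otimes_{RH}RV$ is natural for spans. The first two
isomorphisms are the usual ones for bisets, and everything passes to idempotent
completions.

A pair $(g,j)$ fixes $[u,v]$ if and only if there is an $h\in H$ such that $(g,h)$
fixes $u$ and $(h,j)$ fixes $v$. If $g=1$, then $h=1$ and $j=1$, so $J$ acts
freely. Moreover the stabilizer of $[u,v]$ is a subquotient of the product of the
stabilizers of $u$ and $v$, so it is a $p$-group when they are.
\end{proof}

\section{Blocks of Mackey algebras.}
The next lemma is a variant of Corollary 12.8 of \cite{tw} and of Lemme 6.2 of
\cite{bouc_resolution}. We prove it directly, by Burnside's method of marks.

\begin{lemma}\label{key}\leavevmode
\begin{enumerate}
\item Let $f$ be a morphism of $\cP(G)$. If $\Pi(f)$ is a split monomorphism, a
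split epimorphism or an isomorphism, then so is $f$.
\item A $p$-permutation $(RG,RH)$-bimodule which is projective as a right module
is isomorphic to the linearization of an object of $\cP(G,H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $U$ be a $G$-set whose stabilizers are $p$-groups. The maps $\Pi_Q$, for
the $p$-subgroups $Q$ of $G$, define a morphism of algebras
\[
\Lambda=\cO B(U\times U)\longrightarrow\Gamma=\prod_Q\End_{\cO}(\cO U^Q).
\]
It is injective. Indeed, let $z\neq0$, and let $Z$ be a transitive span of
smallest cardinality occurring in $z$. Take a point of $Z$, with stabilizer $Q$,
lying over $(v,u)$. A transitive span with a $Q$-fixed point over $(v,u)$ is a
quotient of $Z$. So $Z$ alone contributes to the $(v,u)$-entry of $\Pi_Q(z)$, and
this entry is not zero.

Suppose now that $z\in\Lambda$ satisfies $\Pi(z)\equiv1\pmod{\mathfrak{p}}$. For
a $p$-subgroup $Q$ and $u,v\in U^Q$, every span satisfies
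$|(Z_{v,u})^Q|\equiv|Z_{v,u}|\pmod p$. Hence $z\in1+\mathfrak{p}\Gamma$, and $z$
is invertible in $\Gamma$. Its inverse is integral over $\cO$, so it lies in
$\cO[z]\subseteq\Lambda$.

Thus an endomorphism $z$ of $U$ with $\Pi(z)=1$ is invertible (for $R=k$, lift its
coefficients to $\cO$). The same holds for an endomorphism $z$ of $(U,e)$, as one
sees by considering $z+1-e$. Finally, a left inverse of $\Pi(f)$ has the form
$\Pi(g)$ by fullness. Then $gf$ is invertible, so $f$ has a left inverse. Right
inverses are treated in the same way.

2. We may assume that the bimodule $M$ is indecomposable, with vertex $Q$ and
trivial source. Then $M$ is a summand of $RU$, where $U=(G\times H)/Q$. The
restriction of $M$ to the $p$-group $Q\cap(1\times H)$ is projective and has a
trivial summand. So this group is trivial, and $H$ acts freely on $U$. Since $R$
is complete, the idempotent defining $M$ lifts along the surjection
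$\End(U)\to\End_{R[G\times H]}(RU)$.
\end{proof}

We need from \cite{tw} (Sections 9 and 17) only the two properties which specify
the algebras in Question \ref{q}:
\begin{itemize}
\item The $\mu_R^1(G)$-modules form the direct factor $\Mack_R(G,1)$ of
$\Mack_R(G)$ whose objects are the functors projective relative to the
$p$-subgroups.
\item For $M$ in $\Mack_R(G,1)$, we have $(b^{\mu}M)(G/1)=b\,M(G/1)$.
\end{itemize}
Let $\cP(b)$ be the full subcategory of $\cP(G)$ formed by the objects $U$ with
$b\,\Pi(U)=\Pi(U)$.

\begin{prop}\label{proj}
The functor $U\mapsto\Hom(-,U)$ is an equivalence from $\cP(b)$ to the category of
finitely generated projective $\mu_R^1(b)$-modules.
\end{prop}
\begin{proof}
Let $Q$ be a $p$-subgroup. The functor $\Hom(-,G/Q)$ is projective, and it lies in
$\Mack_R(G,1)$ since it is induced from the Burnside functor of $Q$. Every object
of $\Mack_R(G,1)$ is generated by its values at such sets $G/Q$. So Yoneda's lemma
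identifies $\cP(G)$ with the category of finitely generated projective
$\mu_R^1(G)$-modules.

The value of $\Hom(-,U)$ at $G/1$ is $\Pi(U)$. By Lemma \ref{key}, an object of
$\cP(G)$ with zero linearization is zero. Hence $(1-b^{\mu})U=0$ if and only if
$(1-b)\Pi(U)=0$.
\end{proof}

\section{Equivalences between blocks.}
\subsection{Lifting two-term complexes.}
Let $b$ be a block of $RG$ and let $c$ be a block of $RH$.

\begin{de}
A bounded complex $X$ of $(RGb,RHc)$-bimodules is \emph{splendid} if its terms are
$p$-permutation bimodules, projective on each side, and if
\[
X\otimes_{RH}X^*\simeq RGb\qquad\hbox{and}\qquad X^*\otimes_{RG}X\simeq RHc
\]
as complexes of bimodules. (The condition on vertices imposed in \cite{splendid}
will not be needed.)
\end{de}

\begin{theo}\label{lift}
If there is a splendid complex of $(RGb,RHc)$-bimodules concentrated in degrees
$-1$ and $0$, then $\mu_R^1(b)$ and $\mu_R^1(c)$ are derived equivalent. If it is
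concentrated in degree $0$, they are Morita equivalent.
\end{theo}
\begin{proof}
Let $X$ be such a complex. The terms of $X$ and $X^*$ lift by Lemma \ref{key}, and
their differentials lift by fullness. There is no relation $d^2=0$ to check. So we
have complexes $\widetilde X$ over $\cP(G,H)$ and $\widetilde Y$ over $\cP(H,G)$
with $\Pi(\widetilde X)\cong X$ and $\Pi(\widetilde Y)\cong X^*$. By Lemma
\ref{compose}, taking total complexes gives triangulated functors
\[
\widetilde X\odot-:K^b(\cP(c))\to K^b(\cP(b)),\qquad
\widetilde Y\odot-:K^b(\cP(b))\to K^b(\cP(c)).
\]
We show that they are inverse to each other. Consider the complex
\[
C=\widetilde X\odot\widetilde Y=
\big(C^{-1}\xrightarrow{\ \alpha\ }C^0\xrightarrow{\ \beta\ }C^1\big)
\]
over $\cP(G,G)$. Since $\Pi(C)\simeq RGb$, the map $\Pi(\alpha)$ is a split
monomorphism and $\Pi(\beta)$ is a split epimorphism. By Lemma \ref{key}, applied
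to $G\times G$, the same is true of $\alpha$ and $\beta$. As idempotents split, $C$
is homotopy equivalent to a single object $E$ of $\cP(G,G)$ in degree $0$, and
$\Pi(E)\cong RGb$.

By fullness, the inclusion $RGb\subseteq RG$ lifts to a morphism
$\varepsilon:E\to G$ of $\cB(G,G)$. For $U$ in $\cP(b)$, this gives a natural
morphism
\[
\varepsilon\odot U:\ E\odot U\longrightarrow G\odot U\cong U
\]
between objects of $\cP(G)$. Its linearization is the isomorphism
$RGb\otimes_{RG}\Pi(U)\to\Pi(U)$, so it is an isomorphism by Lemma \ref{key}. Hence
$\widetilde X\odot\widetilde Y\odot-$ is isomorphic to the identity functor of
$K^b(\cP(b))$. Exchanging the two blocks deals with the other composite.

By Proposition \ref{proj}, the two algebras therefore have triangle equivalent
bounded homotopy categories of finitely generated projective modules. This implies
that their bounded derived categories are equivalent (Theorem 6.4 of
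\cite{rickard_morita}). If $X$ is concentrated in degree $0$, then
$\widetilde X\odot-$ is already an equivalence $\cP(c)\to\cP(b)$, and the algebras
are Morita equivalent.
\end{proof}

\subsection{Principal blocks of $p$-nilpotent groups.}
\begin{coro}\label{nil}
Let $G=N\rtimes D$, where $N$ is a $p'$-group and $D$ is a $p$-group, and let $b$ be
the principal block. Then $\mu_R^1(b)$ and $\mu_R^1(b')$ are Morita equivalent to
$\mu_R(D)$.
\end{coro}
\begin{proof}
Here $b=|N|^{-1}\sum_{n\in N}n$, and multiplication by $b$ is an isomorphism of
algebras $RD\to RGb$. So the permutation bimodule $RGb\cong R[G/N]$ is a splendid
complex of $(RGb,RD)$-bimodules in degree $0$. By Theorem \ref{lift}, $\mu_R^1(b)$
is Morita equivalent to $\mu_R^1(D)=\mu_R(D)$. The same applies to $b'$, which is
the principal block of the $p$-nilpotent group $N_G(D)$.
\end{proof}

\subsection{Blocks with defect group of order $p$.}
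Let $b$ be a block of $\cO G$ whose defect group $D$ has order $p$. Put $H=N_G(D)$,
$A=\cO Gb$ and $A'=\cO Hb'$. We use two classical theorems.
\begin{itemize}
\item (Brauer \cite{brauer}.) The simple $A$-modules $V_1,\dots,V_n$ are the edges of
a tree. Its vertices are pairwise orthogonal characters of $G$. All are irreducible
except possibly one, which we take as the root. The projective $A$-lattice $P_i$
covering $V_i$ affords the sum of the two ends of $V_i$.
\item (Green, Theorems 1 and 2 of \cite{green_walk} and the construction in the
latter.) The simple $A'$-modules can be numbered $S_1,\dots,S_n$ and lifted to
lattices $L_1,\dots,L_n$ in such a way that
\[
b\Ind_H^GL_i=W_i\oplus F_i,
\]
where $F_i$ is projective, and $W_i$ is a quotient of $P_i$ affording one end of
$V_i$.
\end{itemize}
In Green's terms, $W_i$ is the lattice of the walk which lifts the Green
correspondent of $S_i$, and $L_i$ is the Green correspondent of $W_i$. See also
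Sections 3.5 and 4.2 of \cite{hl}.

\begin{prop}[Rouquier]\label{rouquier}
There is a splendid complex of $(A,A')$-bimodules concentrated in degrees $-1$ and
$0$.
\end{prop}
\begin{proof}
The construction is a variant of the one in \cite{rouquier95}, and the last step is a
standard argument (compare Section 2 of \cite{splendid}).

\medskip\noindent
1. \emph{The complex.} Let $\chi_i$ be the end of $V_i$ which is farther from the
root. The $\chi_i$ are distinct irreducible characters. Define a complex in degrees
$-1$ and $0$ by
\[
C_i=\begin{cases}(0\to W_i)&\hbox{if $W_i$ affords $\chi_i$,}\\
(P_i\twoheadrightarrow W_i)&\hbox{otherwise.}\end{cases}
\]
In both cases $C_i$ has a single non-zero cohomology module, a lattice affording
$\chi_i$.

Let $M=b\cO Gb'$, so that $M\otimes_{A'}L_i=W_i\oplus F_i$. Let
$T_i=C_i^{-1}\oplus F_i$, a projective $A$-module. Choose a primitive idempotent
$f_i$ of $A'$ with $f_iS_i\neq0$. Then $f_iL_j=0$ for $j\neq i$, and
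$f_iL_i=\cO l_i$ for a generator $l_i$ of $L_i$. The map
$Mf_i\to M\otimes_{A'}L_i$, $m\mapsto m\otimes l_i$, is onto. So the obvious map
$T_i\to W_i\oplus F_i$ lifts to a map $d_i:T_i\to Mf_i$. Put
\[
X=(T\xrightarrow{\ d\ }M),\qquad T=\bigoplus_iT_i\otimes_{\cO}f_iA',\qquad
d(t\otimes y)=d_i(t)y .
\]
The bimodule $T$ is projective and $M$ is a summand of $\cO G$. So both are
$p$-permutation bimodules, projective on each side. By construction
\[
X\otimes_{A'}L_i\cong(T_i\to W_i\oplus F_i)\simeq C_i,\qquad\hbox{and hence}\qquad
X\otimes_{A'}S_i\simeq\overline{C}_i .
\]
Let $Y=X^*\otimes_AX$, a complex in degrees $-1,0,1$. Since $A$ and $A'$ are
symmetric, $Y$ is self-dual, and tensoring with $X^*$ is left and right adjoint to
tensoring with $X$. In particular, for $A'$-modules $L$ and $L'$,
\begin{equation}\label{adj}
\Hom^{\bullet}_{A'}(Y\otimes_{A'}L,\,L')\cong
\Hom^{\bullet}_A(X\otimes_{A'}L,\,X\otimes_{A'}L').
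\end{equation}

\noindent
2. \emph{We have $H^1(Y)=0$.} Take $L=S_i$ and $L'=S_j$ in \eqref{adj}. Cohomology in
degree $-1$ identifies $\Hom_{A'}(H^1(Y)\otimes_{A'}S_i,S_j)$ with the space of maps
$\varphi:\overline W_i\to\overline C_j^{\,-1}$ whose composites with the differentials
of $\overline C_i$ and $\overline C_j$ vanish. Suppose that $\varphi\neq0$. Then
$C_i^{-1}=0$ and $C_j^{-1}=P_j$, so $i\neq j$. The image of $\varphi$ has top $V_i$ and
socle $V_j$. It is a quotient of a reduction of $\chi_i$, namely $\overline W_i$, and
a submodule of a reduction of $\chi_j$, namely
$\ker(\overline P_j\to\overline W_j)$. By Brauer reciprocity, the two edges $V_i$ and
$V_j$ both join $\chi_i$ to $\chi_j$. This is impossible in a tree. So
$H^1(Y)\otimes_{A'}S_i=0$ for all $i$, and $H^1(Y)=0$ by Nakayama's lemma.

\medskip\noindent
3. \emph{We have $Y\simeq A'$.} The bimodules $Y^{-1}$, $Y^1$ and $T^*\otimes_AT$ are
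projective. So the surjection $Y^0\to Y^1$ splits, and by duality $Y^{-1}\to Y^0$ is a
split monomorphism. Thus $Y\simeq H^0(Y)$, and up to projective summands $H^0(Y)$ is
$M^*\otimes_AM\cong b'Ab'$.

The bimodule $b'Ab'$ has $A'$ as a summand, because $b'$ is the Brauer correspondent
of $b$ (Section 6.7 of \cite{linck_book}). It is itself a summand of
$A'\oplus b'\cO[G\setminus H]b'$. The last term is projective, since the defect group
$D\times D$ of $A'\otimes_{\cO}A'^{\,\mathrm{op}}$ acts freely on $G\setminus H$. As
the bimodule $A'$ is indecomposable and not projective, the Krull--Schmidt theorem
gives $Y\simeq A'\oplus N$ with $N$ projective.

Now take Euler characteristics in \eqref{adj}, with $L=L_i$ and $L'=L_j$:
\[
\rk\Hom_{A'}(L_i,L_j)+\rk\Hom_{A'}(N\otimes_{A'}L_i,L_j)
=\langle\pm\chi_i,\pm\chi_j\rangle=\delta_{ij}.
\]
The first term is at least $\delta_{ij}$. So the projective module $N\otimes_{A'}L_i$
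has no non-zero map to any $L_j$, hence none to any $S_j$, and it is zero. This holds
for all $i$, so $N=0$.

\medskip\noindent
4. \emph{We have $X\otimes_{A'}X^*\simeq A$.} We work in bounded homotopy categories of
bimodules, where morphisms form finitely generated $\cO$-modules. Let $Z$ be the cone
of the counit $\epsilon:X\otimes_{A'}X^*\to A$. By the triangle identity,
$\epsilon\otimes_AX$ is a split epimorphism. Its source and target are isomorphic by
Step 3, so it is an isomorphism. Hence $Z\otimes_AX\simeq0$, and by adjunction
\[
\Hom(Z,X\otimes_{A'}X^*[1])\cong\Hom(Z\otimes_AX,X[1])=0.
\]
Therefore $A\simeq(X\otimes_{A'}X^*)\oplus Z$. The bimodule $A$ is indecomposable and
the first summand is not zero, so $Z\simeq0$.
\end{proof}

\begin{coro}\label{defect}
If $|D|\leqslant p$, then $\mu_R^1(b)$ and $\mu_R^1(b')$ are derived equivalent.
\end{coro}
\begin{proof}
If $D=1$, then $b=b'$. Otherwise apply Theorem \ref{lift} to $R\otimes_{\cO}X$, where
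$X$ is the complex of Proposition \ref{rouquier}.
\end{proof}

\begin{re}
Theorem \ref{lift} makes no assumption on defect groups. It gives a positive answer to
Question \ref{q} whenever $b$ and $b'$ are linked by a chain of splendid complexes with
at most two terms, which is how arbitrary cyclic defect groups are treated in
\cite{rouquier98}. For a longer complex the lifted differentials need not compose to
zero, and we make no claim in that case.
\end{re}

\subsection{Symmetric blocks.}
Corollaries \ref{nil} and \ref{defect} provide all the equivalences of Theorem
\ref{main}. It remains to see that the two hypotheses in Part 2 agree. This is known
\cite{rognerud}, and we include a direct proof. The use of a trace form coming from the
Burnside ring is taken from \cite{trace}.

\begin{prop}
The algebra $\mu_R^1(b)$ is symmetric if and only if $|D|\leqslant p$.
\end{prop}
\begin{proof}
Suppose that $|D|\leqslant p$. A $p$-permutation module in $b$ is a summand of $RU$,
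for some disjoint union $U$ of copies of $G/1$ and $G/D$. By fullness and Lemma
\ref{key}, every object of $\cP(b)$ is a summand of such a $U$. So, up to passing to the
opposite algebra, $\mu_R^1(b)$ has the form $e\Lambda e$, with $e$ an idempotent of
$\Lambda=RB(U\times U)$. It suffices to show that $\Lambda$ is symmetric.

Let $\tau(Z)$ be the number of free orbits of $Z$ lying over the diagonal, and let $Z^t$
be the transposed span. Then $\tau(Z_1Z_2)$ is the number of free orbits of
$Z_1\times_{U\times U}Z_2^t$, so it equals $\tau(Z_2Z_1)$. The matrix
$\big(\tau(Z_1Z_2^t)\big)$, indexed by the transitive spans, has one diagonal block for
each orbit of $U\times U$ and is zero elsewhere. This block is $(1)$ for a free orbit,
and $\left(\begin{smallmatrix}0&1\\1&p\end{smallmatrix}\right)$ for an orbit with
stabilizers of order $p$. Both are invertible, so $\tau$ is a symmetrizing form.

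Conversely, suppose that $\mu_R^1(b)$ is symmetric and that $D$ has a subgroup $Q$ of
order $p^2$. Reducing modulo $\mathfrak{p}$, we may assume that $R=k$. Every block
contains a trivial source module whose vertex is a defect group. Lift such a module to
an object $U$ of $\cP(b)$. Then $k$ is a summand of $\Res_Q^G\Pi(U)$, so by Lemma
\ref{key} the one-point $Q$-set is a summand of $\Res_Q^GU$. The Mackey functor
represented by $U$ is injective. Its restriction, which is represented by $\Res_Q^GU$, is
injective too, because restriction has an exact left adjoint. Hence the Burnside functor
of $Q$, represented by the point, is injective. It is indecomposable since its
linearization is $k$, so it has a simple socle. But the Burnside algebra of $Q$ over $k$
contains the linearly independent elements
\[
[Q/1]\qquad\hbox{and}\qquad\sum_{S<Q,\ |S|=p}[Q/S],
\]
which restrict to zero on every proper subgroup. Each of them spans a simple subfunctor,
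a contradiction.
\end{proof}

\end{document}
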